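\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\GN}{G_{\mathrm N}}
\def\p{\partial}

\title{Renormalized holographic entanglement entropy of arbitrary regions\\ and the minimal order of extrinsic counterterms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain a closed formula for an extrinsic counterterm that removes every power divergence from the holographic entanglement entropy, for any smooth entangling surface, any boundary metric and any CFT dimension $d\ge3$, even or odd. The counterterm is essentially the area of a reference surface that osculates the Ryu-Takayanagi surface at the cutoff. It contains $\lceil d/2\rceil-2$ derivatives of the metric, which we prove to be the minimum in every dimension. It contains $\lceil (d-2)/4\rceil$ derivatives of the embedding. We prove that at least $d/6$ are necessary, and that our number is the minimum for all $d\le14$. In particular, second-order boundary terms, the class that includes the usual Kounterterms, can handle all shapes and backgrounds if and only if $d\le8$, and all shapes in the flat-space vacuum if and only if $d\le10$. The same formula renormalizes the Einstein-AdS action without assuming a conformally flat boundary.
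\end{abstract}

\tableofcontents

\section{Introduction}

Holography turns the entanglement entropy (EE) of a strongly coupled field theory into a problem of classical geometry. For a $d$-dimensional CFT dual to Einstein gravity, the entropy of a region $A$ is
\begin{equation}
S=\frac{\mathrm{Area}[\Sigma]}{4\GN}~,
\end{equation}
where $\Sigma$ is an extremal surface of codimension two that ends on the entangling surface $\p A$ \cite{RT,HRT,LM}. The area is infinite. With a radial cutoff, it contains a series of power divergences followed by a universal term $S_{\rm univ}$, which is finite for odd $d$ and logarithmic for even $d$.

Taylor and Woodhead \cite{TW} showed how to remove the divergences with intrinsic counterterms, which are found one at a time, as in standard holographic renormalization \cite{dHSS}. The Kounterterm method \cite{Olea1,Olea2} instead uses a single boundary term that depends on the extrinsic curvature and is known in closed form. It was applied to EE for odd $d$ in \cite{AAO}. For even $d$, Anastasiou, Araya, G\"uijosa and Olea \cite{AAGO} arrived at
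\begin{equation}
\frac{1}{4\GN}\Big(\mathrm{Area}[\Sigma]+\frac d2\,c_d\int_{\p\Sigma}\sqrt{\tilde\gamma}\,B_{d-2}\Big)~,
\label{old}
\end{equation}
with $c_d$ a constant and $B_{d-2}$ a polynomial in the intrinsic and extrinsic curvatures of $\p\Sigma$. They checked the cancellation of the leading divergence in general, and of the next one for spheres. The restriction to spheres is essential. In flat space, the remainder computed in Section 4.3 of \cite{AAGO} is proportional to the integral of the squared traceless extrinsic curvature of $\p A$. Thus (\ref{old}) still has power divergences for every non-umbilic static surface when $d\ge6$. The Kounterterms for the action are similarly limited by the Weyl tensor of the boundary \cite{AMOP}.

Much has since been done to repair this for odd $d$. Conformal gravity gives the missing terms for EE in $d=5$ \cite{Willmore} and for the action in $d=7$ \cite{8D}. For all odd $d$, Case, Khaitan, Lin, Tyrrell and Yuan \cite{CKLTY} have expressed the renormalized area as an Euler characteristic plus convergent integrals, and Anastasiou \cite{Anastasiou} has given a closed completion of the action. These formulas involve high powers of the Laplacian. Written as boundary terms, they contain $d-2$ derivatives of the embedding or of the metric, whereas the Kounterterms contain two. They do not cover even $d$. We are also not aware of any result on how many derivatives are really needed.

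In this paper we address both questions. Define
\begin{equation}
n=\frac{d-2}{2}~,\qquad N=\Big\lceil\frac d2\Big\rceil-2~,\qquad r=\Big\lceil\frac{d-2}{4}\Big\rceil~,
\qquad\text{so that}\quad N<n\le N+1\le 2r~.
\label{nNr}
\end{equation}
We establish the following.
\begin{enumerate}
\item The boundary term (\ref{main}) cancels all power divergences of $S$ and leaves $S_{\rm univ}$ intact, for every $d\ge3$, every smooth spacelike entangling surface, every boundary metric and every state. It has $N$ derivatives of the metric and $r$ derivatives of the embedding.
\item No boundary term with fewer than $N$ derivatives of the metric can do this, however many derivatives of the embedding it has.
\item Even for static surfaces in pure AdS, at least $d/6$ derivatives of the embedding are needed, and at least three when $d\ge11$. Hence $r$ is the minimum for $d\le14$.
\item The same formula renormalizes the Einstein-AdS action for any boundary metric, with $\max(r,2)$ derivatives. Here too at least $d/6$ are needed.
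\end{enumerate}

Some ingredients have clear precedents. The mere existence of an extrinsic counterterm is elementary. In the spirit of Liu and Mezei \cite{LiuMezei}, one can act on the regulated area with $\prod_{k=0}^N[1+\epsilon\p_\epsilon/(n-k)]$, where $\epsilon$ is the cutoff, at the price of $N+1$ derivatives of the embedding. We halve this number by using the fact that the error in a stationary functional is quadratic, as in the $2n+1$ theorem of perturbation theory \cite{Gonze}. That higher expansion coefficients drop out of the anomaly was noticed in low dimensions in \cite{ST,Miao}. Counterterms made of radial derivatives were constructed for a free scalar in \cite{scalar}, where they were found to be most efficient in the massless case. The linearization of our problem is of that type.

In Section \ref{antsec} we fix the setting and define the order of a boundary term. Section \ref{mainsec} contains the formula and examples. In Section \ref{verifsec} we prove that the divergences cancel, and in Section \ref{boundsec} we prove the lower bounds. We conclude in Section \ref{concsec}. The cases $d=11,12$ require a nonlinear calculation, which is given in Appendix \ref{app}.

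\section{Antecedents}\label{antsec}

\subsection{The Near-Boundary Expansion}

We set the AdS radius to one and use Fefferman-Graham coordinates,
\begin{equation}
ds^2=\frac{d\rho^2}{4\rho^2}+\frac1\rho\,g_{ij}(x,\rho)\,dx^idx^j~.
\label{fg}
\end{equation}
A dot will denote $\p_\rho$. The cutoff surface $\rho=\epsilon$ has induced metric $h_{ij}=g_{ij}/\epsilon$, intrinsic curvature $\cR$, and extrinsic curvature
\begin{equation}
K^i_j=\delta^i_j+\hat K^i_j~,\qquad \hat K=-\rho\,g^{-1}\dot g~.
\end{equation}
The part of $\Sigma$ with $\rho\ge\epsilon$ is $\Sigma_\epsilon$, and $\tilde\gamma$ is the induced metric on $\p\Sigma_\epsilon$. We take $\p A$ to be smooth, spacelike and closed. When discussing the action, we take the boundary itself to be closed or periodically identified.

Near the boundary, $\Sigma$ is given by $x^i=X^i(y,\rho)$, which can be described by a normal displacement $U(y,\rho)$ from $\p A$. As usual, we assume the asymptotic expansions of Fefferman-Graham and Graham-Witten \cite{FG,GW,GR}. All that we need from them is that, for some $\delta>0$,
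\begin{equation}
g=\sum_{k=0}^{N+1}\rho^k g^{(2k)}+O(\rho^{N+1+\delta})~,\qquad
U=\sum_{k=1}^{N+1}\rho^k U^{(2k)}+O(\rho^{N+1+\delta})~,
\label{exp}
\end{equation}
with remainders that keep their size under tangential derivatives and $\rho\p_\rho$. In Einstein gravity, the displayed coefficients are local functionals of $g^{(0)}$ and $\p A$, and these data can be prescribed freely. The state and the logarithms first enter at order $\rho^{d/2}$, and $d/2>N+1$.

\subsection{The Order of a Boundary Term}\label{ordersub}

By a \emph{boundary term} for the entropy we mean $\int_{\p\Sigma_\epsilon}\sqrt{\tilde\gamma}\,\cB$, where $\cB$ is a local parity-even scalar built covariantly from the bulk metric, the cutoff surface and $\Sigma$. It has no explicit dependence on $\epsilon$. It need not be a polynomial, but it must be smooth near the values that its arguments take for a plane in Poincar\'e AdS.

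We say that the term has \emph{order} $(p,q)$ if, in the coordinates (\ref{fg}), it depends on at most $p$ derivatives of $g$ and at most $q$ derivatives of $X$. Radial and tangential derivatives count alike. This is a geometric notion, because (\ref{fg}) are Gaussian normal coordinates for the cutoff surface. We always take $q\ge1$, since $\tilde\gamma$ contains first derivatives. Any function of the intrinsic and extrinsic curvatures, such as $B_{d-2}$ in (\ref{old}), has order $(2,2)$. Boundary terms for the action, and their order $p$, are defined in the same way.

\section{Renormalized EE for Arbitrary Entangling Surfaces}\label{mainsec}

\subsection{A common form for the area and the action}

Let $\sigma_{ab}=g_{ij}\p_aX^i\p_bX^j$ be the metric on a slice of $\Sigma$ at fixed $\rho$, and let $\dot X^\perp$ be the part of $\dot X$ normal to that slice. Up to a cutoff-independent contribution from the interior,
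\begin{equation}
\mathrm{Area}[\Sigma_\epsilon]=\int_\epsilon\frac{d\rho}{\rho^{n+1}}\int d^{d-2}y\;\cL~,\qquad
\cL=\tfrac12\sqrt\sigma\,\sqrt{1+4\rho\,|\dot X^\perp|^2}~.
\label{Larea}
\end{equation}
We describe $\Sigma$ as a normal graph over its slice at the cutoff,
\begin{equation}
X(y,\rho)=\exp_{X(y,\epsilon)}u(y,\rho)~,\qquad u(y,\epsilon)=0~.
\end{equation}
Here $u$ is normal to that slice, and the exponential map is that of $g(\cdot,\epsilon)$.

For the action we start from
\begin{equation}
16\pi\GN I=\int\sqrt{|G|}\,(R-2\Lambda)+\int_{\rho=\epsilon}\sqrt{|h|}\,\big(2K-2(d-1)\big)~,
\label{I}
\end{equation}
where $G$ is the bulk metric. The Gauss-Codazzi decomposition turns the first two terms into the bulk integral of $\cR+K^2-K_{ij}K^{ij}+d(d-1)$, which equals $\cR+(\tr\hat K)^2-\tr\hat K^2+2(d-1)K$. The last piece is a total radial derivative, and it cancels the last term in (\ref{I}). After a tangential integration by parts, $16\pi\GN I$ takes the form (\ref{Larea}), with the same $n$, with $d^dx$ in place of $d^{d-2}y$, and with $u=g$ and
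\begin{equation}
\cL=\tfrac12\sqrt{|g|}\,\Big\{g^{ij}\big(\bar R_{ij}+C^k_{il}C^l_{jk}-C^k_{ij}C^l_{kl}\big)
+\rho\big[(\tr g^{-1}\dot g)^2-\tr(g^{-1}\dot g)^2\big]\Big\}~.
\label{Lgrav}
\end{equation}
Here $\bar R_{ij}$ is the Ricci tensor of $g(\cdot,\epsilon)$, and $C$ is the difference between the connections of $g(\cdot,\rho)$ and $g(\cdot,\epsilon)$. The Euler-Lagrange equations of (\ref{Lgrav}) are the tangential Einstein equations.

Both Lagrangians are of first order in $u$ and have the structure
\begin{equation}
\cL=\cL_0+\rho\,Q(\dot u)+\rho^2\cL_2~,
\label{structure}
\end{equation}
where $\cL_0$ does not depend on $\dot u$ and $Q$ is a quadratic form in $\dot u$. For the area, $Q=\sqrt\sigma\,|\dot X^\perp|^2$. For the action, $Q$ is read off from (\ref{Lgrav}) and $\cL_2=0$.

\subsection{Explicit expression for $S_{\rm ren}$}

Let $s=\rho-\epsilon$, and define
\begin{equation}
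E_j=\p_\rho^{\,j}u\big|_{\rho=\epsilon}~,\qquad \hat u=\sum_{j=0}^{r-1}\frac{s^j}{j!}\,E_j~.
\end{equation}
The configuration $\hat u$ osculates the true one at the cutoff. The quantity $\cL[\hat u]$ depends on the radial position in two ways. It depends on $\rho$ through the explicit factors in (\ref{Larea}) or (\ref{Lgrav}), and on $s$ through $\hat u$ and the background $g(x,\epsilon+s)$. We write $[\,\cdot\,]_N$ for the Taylor polynomial in $(\rho,s)$ of total degree $N$, with all data at the cutoff held fixed. Our boundary term is
\begin{equation}
\boxed{\;
\cK=-\int d^{d-2}y\int_\epsilon^\infty\frac{d\rho}{\rho^{n+1}}
\left[\cL[\hat u]-\frac{\rho\,s^{2r-2}}{(r-1)!^{\,2}}\,Q_\epsilon(E_r)\right]_N\;}
\label{main}
\end{equation}
where $Q_\epsilon$ is $Q$ evaluated at the cutoff. As in the usual Kounterterms, the auxiliary integral only generates numerical coefficients:
\begin{equation}
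\int_\epsilon^\infty\frac{d\rho}{\rho^{n+1}}\,\rho^as^b=\frac{b!\;\epsilon^{a+b-n}}{(n-a)(n-a-1)\cdots(n-a-b)}~,\qquad a+b\le N~.
\label{moments}
\end{equation}
The renormalized entropy and action are
\begin{equation}
S_{\rm ren}=\frac{\mathrm{Area}[\Sigma_\epsilon]+\cK}{4\GN}~,\qquad
I_{\rm ren}=I+\frac{\cK}{16\pi\GN}~,
\label{sren}
\end{equation}
each with its own $\cL$. Our main result, proven in Section \ref{verifsec}, is that \emph{for every $d\ge3$ and every solution obeying (\ref{exp}),}
\begin{equation}
S_{\rm ren}=\begin{cases}S_{\rm univ}+o(1)&\text{for odd }d~,\\[2pt] S_{\rm univ}+C+o(1)&\text{for even }d~.\end{cases}
\label{result}
\end{equation}
\emph{The constant $C$ differs from the one left by minimal subtraction by a local functional of the coefficients in (\ref{exp}). The same statements hold for $I_{\rm ren}$.} In Einstein gravity this difference is independent of the state, so it is just a change of scheme. For a sphere in even $d$, the logarithm is the one that gives the central charge $a$ in \cite{AAGO}.

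Let us check that $\cK$ is a boundary term of order $(N,r)$. It is manifestly covariant along the cutoff surface. It is also invariant under $\rho\to c\rho$, $g\to cg$, which leaves (\ref{fg}) unchanged. We can therefore set $\epsilon=1$ and $g(\cdot,\epsilon)=h$, so there is no explicit dependence on the cutoff.

To count derivatives, note that the expansion of the exponential map to order $j$ contains $j-1$ derivatives of $g$. It follows that $E_j$ contains $j$ derivatives of $X$ and $j-1$ derivatives of $g$. The coefficient of $s^k$ in the osculating embedding then contains at most $r-1$ derivatives of $X$ and $k-1$ derivatives of $g$. Forming $\sigma_{ab}$ adds one to each, and expanding $g_{ij}$ itself to degree $k$ requires $k$ derivatives. Since $k\le N$, the first term in (\ref{main}) has order $(N,r)$. The second has order $(r-1,r)$, and $r-1\le N$. For the action, the ingredients are $\bar R_{ij}$, the $E_j$ with $j\le r$, and first tangential derivatives of the $E_j$ with $j<r$. The order is thus $\max(r,2)$.

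\subsection{Examples in low dimension}

We set $\epsilon=1$ and write $\cK=\int\sqrt{\tilde\gamma}\,\cB$. Let $v=2E_1$ be the slope of $\Sigma$ at the cutoff, that is, $\p X^\perp/\p z$ with $z=\sqrt\rho$.

For $d\le6$ we have $r=1$ and $\hat u=0$. For any shape and any background,
\begin{equation}
\cB=-\frac1{d-2}+\frac{\tilde\gamma^{ab}\hat K_{ab}}{(d-2)(d-4)}+\frac{|v|^2}{2(d-4)}~,
\label{B6}
\end{equation}
where the last two terms are present only for $d=5,6$. In $d=6$, where (\ref{old}) first fails, first derivatives are therefore enough.

For $7\le d\le10$ we have $r=2$. Consider a static surface in Poincar\'e AdS. Let $\kappa_{ab}$ be the extrinsic curvature of $\p\Sigma_\epsilon$ within a time slice of the cutoff surface, with sign such that a displacement $u$ changes the metric to $(1-u\kappa)^2$, and let $H=\tr\kappa$. Then
\begin{equation}
\cB=-\int_1^\infty\frac{d\rho}{\rho^{n+1}}\left[\tfrac12\det\!\big(1-\tfrac{sv}{2}\kappa\big)
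\sqrt{1+\rho v^2+\tfrac{s^2}{4}\big|(1-\tfrac{sv}{2}\kappa)^{-1}\nabla v\big|^2}\;-\rho s^2E_2^2\right]_N ,
\end{equation}
and extremality gives $4E_2=(1+v^2)\big((d-1)v-H\big)-v$. For $d=8$ this is
\begin{equation}
\cB=-\frac16-\frac{v^2}{8}+\frac{vH}{24}+\frac{v^4+v^3H}{16}-\frac{v^2(H^2-\tr\kappa^2)+|\nabla v|^2}{48}~.
\end{equation}
As a check, take a sphere of radius $L$. Its slice at the cutoff has radius $R=\sqrt{L^2-1}$, with $v=-1/R$ and $\kappa_{ab}=-\delta_{ab}/R$. One finds $R^6\cB=-\frac16L^6+\frac58L^4-\frac{15}{16}L^2+\text{const}$. This cancels the power terms in the area per unit solid angle, $\int_1^Ldz\,z^{-7}L(L^2-z^2)^{5/2}$.

For the action in $d=5,6$, the density is
\begin{equation}
-\frac{\cR}{d-2}+\frac{(\tr\hat K)^2-\tr\hat K^2}{d-4}~.
\end{equation}
It becomes the familiar counterterm \cite{dHSS} when $\hat K$ is replaced by its leading value, the Schouten tensor. For $7\le d\le10$ the osculating metric is $h_{ij}-s\hat K_{ij}$, and the boundary term is still of second order. In $d=9$ this should be compared with the seven derivatives in the current of \cite{Anastasiou}.

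\section{Verification of divergence cancellation to all orders}\label{verifsec}

The argument uses only (\ref{exp}), (\ref{structure}) and the equation of motion for $u$, so it covers the area and the action together. Let $\Phi(\rho)$ be the tangential integral of $\cL[u]$. It does not depend on $\epsilon$, which enters only through the parametrization or through a total derivative. By (\ref{exp}), $\Phi=\sum_{k\le N+1}\Phi_k\rho^k+O(\rho^{N+1+\delta})$. The regulated functional is therefore
\begin{equation}
\sum_{k=0}^N\frac{\Phi_k\,\epsilon^{k-n}}{n-k}-\Phi_n\ln\epsilon+\text{const}+o(1)~,
\label{div}
\end{equation}
with the logarithm present only for even $d$. We must show that $\cK$ cancels the sum.

\subsection{Reduction to polynomial data}

Replace $g$ and $U$ by the polynomials displayed in (\ref{exp}). This does not change the $\Phi_k$.

It changes $\cK$ only by $o(1)$. Indeed, by (\ref{moments}), a term of degree $k$ in (\ref{main}) is $\epsilon^{k-n}$ times a function of the data at the cutoff. That function contains at most $k$ radial derivatives of any field, because $j$ radial derivatives come with $s^j$, or with $s^{j-1}$ and a factor of $\rho$. The change in this term is thus $O(\epsilon^{k-n}\epsilon^{N+1+\delta-k})$, which vanishes as $\epsilon\to0$.

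Finally, consider the Euler-Lagrange expression
\begin{equation}
\cE=\frac{\p\cL}{\p u}-\nabla\!\cdot\frac{\p\cL}{\p\nabla u}-(\rho\p_\rho-n)\Pi~,\qquad
\Pi=\frac1\rho\frac{\p\cL}{\p\dot u}~.
\end{equation}
By (\ref{structure}), $\Pi$ is regular at $\rho=0$, and $\ddot u$ appears in $\cE$ only multiplied by $\rho$. The replacement therefore changes $\cE$ from zero to $O(\rho^{N+\delta})$. Since the new $\cE$ is smooth, it is in fact $O(\rho^{N+1})$.

From now on all quantities are smooth functions of $(\rho,\epsilon)$ near the origin. We write $O_k$ for a function that vanishes there to order $k$. Both $\rho$ and $s$ are $O_1$.

\subsection{Evaluation of the auxiliary integral}

For a smooth function $F(\rho,\epsilon)$, let $\{F\}_N$ be its Taylor polynomial of degree $N$ at the origin, and define
\begin{equation}
\cJ[F]=-\int_\epsilon^\infty\frac{d\rho}{\rho^{n+1}}\,\{F\}_N~.
\end{equation}
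This linear operation has three properties.
\begin{itemize}
\item[(i)] $\cJ[F]=0$ if $F=O_{N+1}$.
\item[(ii)] $\cJ[(\rho\p_\rho-n)\Psi]=0$ if $\Psi$ vanishes on the line $\rho=\epsilon$. Indeed, $\rho\p_\rho$ commutes with $\{\,\cdot\,\}_N$, so the integrand is $\p_\rho(\rho^{-n}\{\Psi\}_N)$. There is no contribution from infinity because $N<n$, and $\{\Psi\}_N$ vanishes on $\rho=\epsilon$.
\item[(iii)] $\cJ[\Phi]$ is minus the sum in (\ref{div}).
\end{itemize}
Now let $F$ be the tangential integral of the expression inside the brackets in (\ref{main}). Both $[F]_N$ and $\{F\}_N$ differ from $F$ by $O_{N+1}$, and both are polynomials in $\rho$ of degree at most $N$. Their difference is thus $\sum_{a\le N}\rho^a\epsilon^{N+1-a}f_a(\epsilon)$, with $f_a$ smooth. Hence
\begin{equation}
\cK=\cJ[F]+c\,\epsilon^{N+1-n}+o(1)~,
\label{KJ}
\end{equation}
where $c$ is a local functional of the coefficients in (\ref{exp}). The exponent $N+1-n$ is $1/2$ for odd $d$ and $0$ for even $d$.

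\subsection{Use of stationarity}

The difference between the true and osculating configurations is
\begin{equation}
\eta=u-\hat u=\frac{s^r}{r!}E_r+O(s^{r+1})~.
\end{equation}
Thus $\eta$ and $\nabla\eta$ are $O_r$, while $\dot\eta$ is $O_{r-1}$. Expand $\cL[u-\eta]$ about $u$, and consider the terms of second and higher order in $\eta$. Those from $\cL_0$ are $O_{2r}$. Those from $\rho^2\cL_2$ are $O_{2+2(r-1)}=O_{2r}$. Those from $\rho Q$ are $O_{2r}$ if they contain $\eta$ or $\nabla\eta$. The only one left is
\begin{equation}
\rho\,Q(\dot\eta)=\frac{\rho\,s^{2r-2}}{(r-1)!^{\,2}}\,Q_\epsilon(E_r)+O_{2r}~,
\end{equation}
and this is the term subtracted in (\ref{main}). Integrating the linear terms by parts, we obtain
\begin{equation}
F=\Phi-\int\cE\cdot\eta-(\rho\p_\rho-n)\int\Pi\cdot\eta+O_{2r}~,
\end{equation}
where the integrals are tangential. The second and fourth terms are $O_{N+1}$, because $\cE=O(\rho^{N+1})$ and $2r\ge N+1$. They drop out of $\cJ$ by (i). The third term drops out by (ii), because $\eta$ vanishes at $\rho=\epsilon$. Therefore $\cJ[F]=\cJ[\Phi]$. Together with (iii), (\ref{div}) and (\ref{KJ}), this proves (\ref{result}).

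For the entropy we have not used Einstein's equations. Bulk matter is therefore allowed whenever it preserves the form of (\ref{exp}).

\section{Lower bounds on the order}\label{boundsec}

If a boundary term cancels the power divergences for a family of configurations, it does so at each order in the parameter $\lambda$ of the family. Since the divergences are local, we may test it on plane waves and work per unit area.

All the linear perturbations that we need have the form $\cos(\omega x)\,\phi(\zeta)$, with $x$ a spatial boundary coordinate and $\zeta=\omega^2\rho/4$. Setting $\theta=\zeta\p_\zeta$ and $\nu=d/2$, the radial function obeys
\begin{equation}
\theta(\theta-\nu)\phi=\zeta\phi~,\qquad
\phi=\sum_{k=0}^{N+1}\phi_k\zeta^k+O(\zeta^\nu\ln\zeta)~,\qquad
\phi_k=\frac{1}{k!\,(1-\nu)_k}~.
\label{phi}
\end{equation}
Here $(a)_k$ is the rising factorial. All the displayed $\phi_k$ are nonzero.

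\subsection{Derivatives of the metric}

Consider
\begin{equation}
g_{ij}dx^idx^j=-dt^2+dx^2+dy^2+d\vec y_\perp^{\,2}+\lambda\cos(\omega x)\,\phi(\zeta)\,(dt-dy)^2~.
\end{equation}
This is a Siklos wave, for which Einstein's equations reduce exactly to (\ref{phi}). The surface $t=x=0$ is extremal, by translation invariance in $y$ and the symmetries $x\to-x$ and $(t,y)\to(-t,-y)$. On it, $\cL=\frac12\sqrt{1+\lambda\phi}$. At first order in $\lambda$, the power divergences of the area are
\begin{equation}
\frac{\lambda}{4}\,\epsilon^{-n}\sum_{k=0}^N\frac{\phi_k\zeta^k}{n-k}~,
\end{equation}
with $\zeta$ evaluated at the cutoff.

The embedding does not depend on $\lambda$, and odd $x$-derivatives of the metric vanish at $x=0$. A boundary term of order $(p,q)$ therefore contributes $\lambda\epsilon^{-n}$ times a linear combination of the functions $\zeta^a\theta^b\phi$ with $2a+b\le p$, whatever the value of $q$. Since $\phi_{k-1}=k(k-\nu)\phi_k$, the coefficient of $\zeta^k$ in such a function is
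\begin{equation}
\phi_k\,(k-a)^b\prod_{i=0}^{a-1}(k-i)(k-i-\nu)~.
\end{equation}
This also holds for $k<a$, where it vanishes. The total coefficient is thus $\phi_kP(k)$, with $P$ a polynomial of degree at most $p$. Cancellation requires
\begin{equation}
(n-k)P(k)+\tfrac14=0\qquad\text{for }k=0,1,\dots,N~.
\end{equation}
The left-hand side is a polynomial of degree at most $p+1$ that does not vanish at $k=n$. It can have $N+1$ roots only if
\begin{equation}
p\ge N~.
\label{pbound}
\end{equation}
The metric order of (\ref{main}) is therefore minimal in every dimension.

\subsection{Derivatives of the embedding}\label{qsub}

Now take Poincar\'e AdS, and displace a static plane by $f=\lambda\cos(\omega y)\phi(\zeta)$, with $y$ a coordinate along the plane. By reflection symmetry, $f$ has no correction of order $\lambda^2$. The quadratic Lagrangian is $\rho\dot f^2+\frac14|\nabla f|^2$, and on shell it integrates to $-\epsilon^{-n}f\dot f$. Averaging over $y$, the area at order $\lambda^2$ is
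\begin{equation}
-\tfrac14\lambda^2\,\epsilon^{-\nu}\,\theta(\phi^2)+\text{const}~.
\label{area2}
\end{equation}

By translation invariance, a boundary term cannot contain undifferentiated $f$. If its embedding order is $q$, it contributes $\lambda^2\epsilon^{-\nu}$ times a linear combination of the products
\begin{equation}
\big(\zeta^{a/2}\theta^b\phi\big)\big(\zeta^{a'/2}\theta^{b'}\phi\big)~,\qquad
1\le a+b\le q~,\quad 1\le a'+b'\le q~,\quad a+a'\ \text{even}~.
\label{products}
\end{equation}
By (\ref{phi}) and induction on $b$, each factor equals $A_1\phi+A_2\,\theta\phi$. Here $A_1$ and $A_2$ are polynomials in $\sqrt\zeta$ of degrees at most $q$ and $q-1$, and $A_1(0)=0$. We also have $2(\theta\phi)^2=\theta(\theta-\nu)\phi^2-2\zeta\phi^2$. The products therefore lie in the span of
\begin{equation}
\zeta^j\phi^2\ \ (1\le j\le q)~,\qquad
\zeta^j\theta(\phi^2)\ \ (1\le j<q)~,\qquad
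\zeta^j\theta(\theta-\nu)\phi^2\ \ (0\le j<q)~.
\label{span}
\end{equation}

The Chu-Vandermonde sum gives the coefficients of $\phi^2=\sum_k\chi_k\zeta^k+\dots$ for $k\le N+1$:
\begin{equation}
\chi_k=\frac{(k-d+1)_k}{k!\,(1-\nu)_k^2}\neq0~,\qquad
\chi_{k-1}=\chi_k\,\varrho(k)~,\qquad
\varrho(k)=\frac{k(k-\nu)(k-d)}{2(2k-d-1)}~.
\end{equation}
The coefficients of $\zeta^k$ in the three families (\ref{span}) are $\chi_k\prod_{i<j}\varrho(k-i)$ multiplied respectively by $1$, $k-j$ and $(k-j)(k-j-\nu)$. Let
\begin{equation}
D(k)=\prod_{i=0}^{q-1}(2k-2i-d-1)~,
\end{equation}
which is nonzero for $k\le\nu$. Each of these coefficients is $\chi_k/D(k)$ times a polynomial in $k$ of degree at most $3q$ \emph{that vanishes at $k=\nu$}. For (\ref{area2}), the corresponding polynomial is proportional to $kD(k)$, which does not vanish at $k=\nu$.

The sum of the area and the boundary term is thus described by a nonzero polynomial of degree at most $3q$. Cancellation of the power divergences requires it to vanish at $k=0,1,\dots,N+1$. Hence $3q\ge N+2=\lceil d/2\rceil$, which gives
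\begin{equation}
q\ge d/6~.
\label{qbound}
\end{equation}

This bound coincides with $q\ge r$ for $d\le10$ and for $d=13,14$. For $d=11,12$ it allows $q=2$, but Appendix \ref{app} excludes that value at the next order in the perturbation. Every entry of the following table is therefore both necessary and sufficient:
\begin{equation}
\begin{array}{l|cccccc}
d&3,4&5,6&7,8&9,10&11,12&13,14\\\hline
\text{derivatives of the metric}&0&1&2&3&4&5\\
\text{derivatives of the embedding}&1&1&2&2&3&3
\end{array}
\end{equation}
In particular, a boundary term of order $(2,2)$ valid for all shapes and backgrounds exists if and only if $d\le8$. In Poincar\'e AdS the derivatives of $g$ vanish, and such a term valid for all shapes exists if and only if $d\le10$.

\subsection{The action}

Suppose that adding to (\ref{I}) a boundary term of order $p\ge1$ removes the power divergences for all boundary metrics. Its density must vanish on Poincar\'e AdS, so we can expand it in $\hat K$, the Riemann tensor of $h$, and their derivatives.

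Take a transverse traceless perturbation proportional to $\lambda\cos(\omega x)\phi$. By (\ref{Lgrav}), the action at order $\lambda^2$ is a nonzero multiple of (\ref{area2}). The quadratic part of the boundary term gives products of the form (\ref{products}), with $q=p$. Up to tangential divergences, its linear part is a combination of $\cR$ and $\theta^j\tr\hat K$ with $j<p$. Now use the radial constraint
\begin{equation}
2(d-1)\tr\hat K=\cR-(\tr\hat K)^2+\tr\hat K^2~.
\end{equation}
At order $\lambda^2$ the average of $\cR$ is proportional to $\zeta\phi^2$, and that of $\tr\hat K^2$ to $(\theta\phi)^2$. The linear part therefore also gives products of the form (\ref{products}). The argument of Section \ref{qsub} applies unchanged, and yields $p\ge d/6$.

\section{Conclusions}\label{concsec}

We have given one closed expression that renormalizes both the holographic entanglement entropy and the Einstein-AdS action. It removes the restrictions on the shape and on the boundary metric that limit (\ref{old}). Unlike the completions in \cite{CKLTY,Anastasiou}, it includes even $d$, and it needs about a quarter as many derivatives of the dynamical field.

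We have also determined how simple such a term can be. For the entropy, the required number of derivatives of the metric is exactly $\lceil d/2\rceil-2$. The required number of derivatives of the embedding lies between $\lceil d/6\rceil$ and $\lceil(d-2)/4\rceil$, and equals the upper value for $d\le14$. The two counts differ because the area is stationary with respect to the embedding but not with respect to the metric. The linear growth in $d$ shows that no modification of the Kounterterms of fixed order can work in all dimensions.

Several questions remain open. We have not found the exact embedding order for $d\ge15$, and our formula need not be optimal there. Our boundary terms have no evident topological meaning, and we constructed the one for the entropy directly, without relating it to the one for the action through the replica trick. Finally, we have not treated higher-curvature theories, or relevant deformations that introduce fractional powers into (\ref{exp}).

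\appendix

\section{Absence of second-order boundary terms in $d=11,12$}\label{app}

Let $m=d-2$, so that $m=9$ or $10$, and let $z=\sqrt\rho$. For a static surface in Poincar\'e AdS, extremality eliminates the second radial derivative of the embedding. A boundary term with $q=2$ is therefore an $O(m)$-invariant function $\cB(w,\nabla w,\kappa)$, where $w=v/\sqrt{1+v^2}$.

Take an entangling surface that contains a patch of the saddle $x_\perp=\frac12\bar\kappa_{ab}y^ay^b$, with $\bar\kappa$ constant and traceless. Give it a normal displacement $f$ supported in that patch. We keep only the terms of order $f^2$ and $\bar\kappa f^3$. To first order in $\bar\kappa$, the flat spatial metric is $df^2+(\delta_{ab}-2f\bar\kappa_{ab})dy^ady^b$, and the area is
\begin{equation}
\int\frac{dz}{z^{m+1}}\Big(V+\tfrac12\langle w,w\rangle\Big)~,\qquad
V=\int d^my\,\Big(1+\tfrac12|\nabla f|^2+f\,\bar\kappa^{ab}\p_af\p_bf\Big)~.
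\end{equation}
Here $\langle\,,\rangle$ is the flat $L^2$ product. To the required accuracy, $w=\p_zf$ and $H=-V'$, where a prime denotes a functional derivative.

\subsection*{The divergent part of the area}

The power divergences are cancelled by the Hamilton-Jacobi functional $\cC=\sum_{k=0}^4z^{2k-m}W_k[f]$ \cite{dBVV}. It obeys $\p_z\cC=z^{-m-1}(V-\frac12\langle w,w\rangle)$ with $w=\sum_kz^{2k+1}W_k'$, up to terms that produce no power divergence. Setting $a_k=1/(m-2k)$, this means
\begin{equation}
W_0=-\frac Vm~,\qquad W_k=\frac{a_k}{2}\sum_{i+j=k-1}\langle W_i',W_j'\rangle~.
\end{equation}
Write $\xi=W_0'$, $J=W_0''$ and $T=W_0'''$, and define
\begin{equation}
P_k=\langle\xi,J^k\xi\rangle~,\qquad Y=T(\xi,\xi,\xi)~,\qquad Z=T(\xi,\xi,J\xi)~.
\end{equation}
We have $P_0'=2J\xi$, $P_1'=2J^2\xi+T(\xi,\xi,\cdot)$, $\langle\xi,P_2'\rangle=2P_3+2Z$ and $\langle\xi,Y'\rangle=3Z$. With $\mu_1=a_1a_3(2a_2+\frac12a_1)$ and $\mu_2=a_1a_2a_3$, the recursion gives
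\begin{equation}
\begin{gathered}
W_1=\tfrac12a_1P_0~,\qquad W_2=a_1a_2P_1~,\qquad W_3=\mu_1P_2+\mu_2Y~,\\
W_4=a_4\big[(2\mu_1+2a_1^2a_2)P_3+(2\mu_1+3\mu_2+a_1^2a_2)Z\big]~.
\end{gathered}
\end{equation}
From now on we set $z=1$ and drop terms beyond the order of $W_4$. Since $f$ is arbitrary, a successful boundary term must agree with $\cC$ to this order.

\subsection*{The quadratic part of $\cB$}

Terms in $\cB$ of odd degree do not contribute at the orders that we keep. The terms of degree zero and two are spanned by $1$, $H^2$, $Hw$, $w^2$, $|\nabla w|^2$ and the scalar curvature $H^2-\tr\kappa^2$. The integral of the last one has no $f^2$ part. The integrals of the other five span the same space as $W_0$, $P_0$ and
\begin{equation}
\begin{aligned}
\langle\xi,w\rangle&=P_0+a_1P_1+a_1a_2(2P_2+Y)+2\mu_1P_3+(2\mu_1+3\mu_2)Z~,\\
\langle w-\xi,w-\xi\rangle&=a_1^2P_2+2a_1^2a_2(2P_3+Z)~,\\
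\langle w,Jw\rangle&=P_1+2a_1P_2+a_1^2P_3+2a_1a_2(2P_3+Z)~,
\end{aligned}
\label{three}
\end{equation}
up to a quartic term, because $\langle w,Jw\rangle\propto\int(|\nabla w|^2-w^2\tr\kappa^2)$. The quartic term $\int w\,\kappa^{ab}\p_aw\p_bw$ is proportional to $T(w,w,w)=Y+3a_1Z$.

Modulo $W_0$, $P_0$, $T(w,w,w)$ and the last two lines of (\ref{three}), we have
\begin{equation}
Y\equiv-3a_1Z~,\qquad P_2\equiv-2a_2(2P_3+Z)~,\qquad P_1\equiv2a_1a_2(2P_3+Z)-a_1^2P_3~.
\end{equation}
Substituting these relations,
\begin{equation}
\begin{aligned}
\langle\xi,w\rangle&\equiv m\,a_1^3a_2^2a_3\big[4mP_3+(3m-8)(m-2)Z\big]~,\\
\cC&\equiv3m^2a_1^3a_2^2a_3a_4\big[4P_3+(m-2)Z\big]~.
\end{aligned}
\end{equation}
The $f^2$ parts of $W_0,P_0,\dots,P_3$ are linearly independent, and those of $Y$ and $Z$ vanish. Cancellation at order $f^2$ therefore fixes the five coefficients uniquely. In particular, the coefficient of $\langle\xi,w\rangle$ is $3a_4$. What is left is
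\begin{equation}
\cC-3a_4\langle\xi,w\rangle\equiv-6m\,a_1^2a_2a_3a_4\,Z~.
\end{equation}
The scalar curvature and the quartic terms in $\cB$ must thus reproduce a nonzero multiple of $Z$.

\subsection*{The quartic part of $\cB$}

Compute the $\bar\kappa f^3$ vertex for momenta with $p_1+p_2+p_3=0$. The six numbers $x_i=p_i^2$ and $k_i=\bar\kappa(p_i,p_i)$ are independent. For distinct $i,j,l$ we have
\begin{equation}
2p_j\cdot p_l=t_i\equiv x_i-x_j-x_l~,\qquad 2\bar\kappa(p_j,p_l)=k_i-k_j-k_l~.
\end{equation}
At linear order, $w$ on leg $i$ is proportional to
\begin{equation}
\psi_i=x_i+\alpha x_i^2+\beta x_i^3+\dots~,\qquad\alpha=-\frac{a_1}{m}~,\qquad\beta=\frac{2a_1a_2}{m^2}\neq\alpha^2~.
\end{equation}
We look at the coefficient of $k_1$ in the vertex. Its part of degree $k$ in the $x_i$ is of the same order as $W_k$, so degrees three and four must both match. For $Z$, this coefficient is a nonzero multiple of
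\begin{equation}
x_1x_2x_3(x_1+x_2+x_3)~.
\label{Zvertex}
\end{equation}

The scalar curvature contributes only at degree one. Since $\bar\kappa$ is traceless, a quartic term contributes only if it contains a factor of $\kappa$ that is not in the form $H$. There are eleven such terms. Four of them, $H^2\tr\kappa^2$, $(\tr\kappa^2)^2$, $H\tr\kappa^3$ and $\tr\kappa^4$, contribute only at degree two. Up to nonzero constant factors, the other seven give
\begin{equation}
\begin{array}{lll}
c_1:&Hw\tr\kappa^2&x_2\psi_3+x_3\psi_2\\
c_2:&w^2\tr\kappa^2&\psi_2\psi_3\\
c_3:&|\nabla w|^2\tr\kappa^2&t_1\psi_2\psi_3\\
c_4:&w\tr\kappa^3&t_1\psi_1-t_2\psi_2-t_3\psi_3\\
c_5:&(\kappa^2)^{ab}\p_aw\p_bw\quad&(x_2-x_1)\psi_1\psi_2+(x_3-x_1)\psi_1\psi_3+x_1\psi_2\psi_3\\
c_6:&H\kappa^{ab}\p_aw\p_bw&x_1\psi_2\psi_3-x_2\psi_1\psi_3-x_3\psi_1\psi_2\\
c_7:&w\,\kappa^{ab}\p_aw\p_bw&\psi_1\psi_2\psi_3
\end{array}
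\end{equation}
Suppose that the combination of the right-hand column with coefficients $c_1,\dots,c_7$ equals (\ref{Zvertex}) in degrees three and four. The monomial $x_1^3$ gives $c_4=0$, and then $x_1^2x_2$ gives $c_5=0$. The monomials $x_2^2x_3$ and $x_2^3x_3$ give
\begin{equation}
\alpha(c_1+c_2)=c_3~,\qquad\beta(c_1+c_2)=\alpha c_3~,
\end{equation}
so $c_3=0$, because $\beta\neq\alpha^2$. Next, $x_1x_2x_3$ gives $c_6=c_7$. The coefficients of $x_1^2x_2x_3$ and $x_1x_2^2x_3$ are then $-\alpha c_7$ and $+\alpha c_7$, whereas in (\ref{Zvertex}) both equal one. This contradiction shows that $q\ge3$ for $d=11,12$.

\end{document}
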